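\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cPn}{[P_n,P_n]}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\title[Torsion in the homology of commutators of pure braids]{Torsion in the homology of the commutator subgroup of the pure braid group}
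\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_n$ be the pure braid group on $n$ strands and let $p$ be any prime. We prove that the integral homology group $H_l(\cPn)$ contains an infinite direct sum of copies of $\Z/p$ for all $3p-1\leq l\leq n-3$. In particular Bianchi's conjecture that $H_*(\cPn)$ is free abelian fails for every $n\geq 8$.
\end{abstract}
\maketitle

\section{Introduction}
For $n\geq 2$ let $F_n\subset\C^n$ be the space of $n$-tuples of pairwise distinct complex numbers. Its fundamental group is the \emph{pure braid group} $P_n$.

Bianchi \cite{Bianchi} proved that the integral homology group $H_l(\cPn)$ has a free abelian subgroup of infinite rank for $1\leq l\leq n-2$, and deduced that $\cPn$ has cohomological dimension $n-2$, as predicted in \cite{BR}. He also conjectured that the whole of $H_*(\cPn)$ is free abelian \cite[Section 8]{Bianchi}.

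In this article we show that the conjecture fails at every prime $p$: there is an embedding
\[
 \bigoplus_{\mathbb{N}}\Z/p\;\hookrightarrow\; H_l(\cPn)\qquad\text{for all }\;3p-1\leq l\leq n-3
\]
(see Theorems \ref{thm:local} and \ref{thm:main}). For instance $H_5([P_8,P_8])$ has infinitely many elements of order $2$. The bound $l\leq n-3$ is optimal: $\cPn$ has a classifying space of dimension $n-2$, so its homology in degree $n-2$ is free.

As far as we know, no torsion in $H_*(\cPn)$ had been found before. Cohen and Suciu \cite{CS} showed that the Chen groups of $P_n$, which describe an associated graded of $H_1(\cPn)$, are free abelian. The commutator subgroup of the \emph{full} braid group does have torsion in its homology \cite{Callegaro}, and so do the Milnor fibres of certain arrangements and multiarrangements \cite{CDS,DS,Yoshinaga}; for the Milnor fibre of the braid arrangement see \cite{MT}. From \cite{CDS,DS} we take the idea of detecting torsion by comparing rank one local systems in characteristics $p$ and $0$. Those papers deal with finite covers, where there are finitely many characters to compare. For the universal abelian cover one has to control all lifts of a character to characteristic $0$.

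The proof goes as follows. We regard a configuration as three base points together with $3p-1$ moving points. Each moving point gives rise to a two-dimensional hypergeometric representation of the fundamental group of the base. In characteristic $p$ we choose a character $\rho$ for which $3p-2$ of these representations are isomorphic to a single $V$, and the last one is the Frobenius twist $V^{(p)}$. The Cartier operator gives an invariant linear form on $V^{\otimes(3p-2)}\otimes V^{(p)}$, and this form detects a twisted homology class of degree $3p-1$.

The same $V$ arises from several different local systems, and we use four of them. This has two effects. First, collisions of moving points contribute no further homology (Section \ref{sec:character}). Second, the class is rigid: along any deformation of $\rho$ which preserves it, the moving points cannot interact. In characteristic $0$ there is then no invariant form, so the localisation of $H_{3p-1}([P_{3p+2},P_{3p+2}])$ at $\rho$ is a non-zero torsion group (Section \ref{sec:local}). Finally we add one strand and one homological degree at a time (Section \ref{sec:higher}).

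\section{Preliminaries}
For a finite set $I$ with $|I|\geq 3$ let $\M_I$ be the space of injections $I\to\C P^1$ modulo M\"obius transformations. If $I=\set{1,\dots,n,\infty}$, then $\M_I$ is the quotient of $F_n$ by the affine group, and $F_n\cong\M_I\times\C\times\C^*$. Hence $\M_I$ is aspherical \cite{FN}, and the commutator subgroup of $\pi_1(\M_I)$ is isomorphic to $\cPn$.

Let $R_I=\Z[H_1(\M_I)]$. For $i\neq j$ in $I$ let $t_{ij}=t_{ji}\in H_1(\M_I)$ be the class of a loop in which $i$ turns once around a nearby point $j$. For $S\subset I\setminus\set{\infty}$, the full rotation of a disc containing exactly the points of $S$ has class $t_S=\prod_{\set{i,j}\subset S}t_{ij}$. By \cite{Arnold} and Shapiro's lemma,
\begin{equation}\label{eq:shapiro}
\begin{gathered}
 R_I=\Z[t_{ij}^{\pm1}\mid 1\leq i<j\leq n]\,/\,(t_{I\setminus\set{\infty}}-1),\\
 H_*(\cPn)\cong H_*(\M_I;R_I).
\end{gathered}
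\end{equation}

A \emph{character} of $\M_I$ is a ring homomorphism $\rho$ from $R_I$ to a field. We use the same letter for the associated rank one local system and for its pullbacks. We write $\Lambda_\rho$ for the localisation of $R_I$ at the prime $\ker\rho$; thus $H_*(\M_I;\Lambda_\rho)$ is a localisation of $H_*(\cPn)$. All spaces and pairs below have the homotopy type of finite CW complexes and pairs.

\begin{lem}\label{lem:basechange}
Let $\Lambda$ be a noetherian local ring, let $K$ be an extension of its residue field, and let $L$ be a local system of finitely generated free $\Lambda$-modules on a space, or pair, $Z$. Suppose that $H_j(Z;L\otimes K)=0$ for $j<l$. Then for every $\Lambda$-module $N$
\[
 H_j(Z;L\otimes N)=0\ \text{ for } j<l,\qquad H_l(Z;L\otimes N)=H_l(Z;L)\otimes N .
\]
\end{lem}
\begin{proof}
The complex $C_*(Z;L)$ is homotopy equivalent to a complex of finitely generated free modules whose differentials vanish modulo the maximal ideal. By hypothesis this complex is zero in degrees less than $l$.
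\end{proof}

The next lemma is a local version of the rotation argument of \cite[Section 3]{Bianchi}.

\begin{lem}\label{lem:circle}
Let $\rho$ be a character of $\M_I$, let $f\colon S^1\times Z\to\M_I$ be a map with $Z$ connected, and let $t\in H_1(\M_I)$ be the class of the circle. Suppose that $H_j(Z;\rho)$ and $H_j(\M_I;\rho)$ vanish for $j<l$, and that $H_l(Z;\rho)\to H_l(\M_I;\rho)$ is onto. Then $t$ acts as the identity on $H_l(\M_I;\Lambda_\rho)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:basechange} and Nakayama's lemma, $f_*\colon H_l(Z;\Lambda_\rho)\to H_l(\M_I;\Lambda_\rho)$ is onto. The map $f$ is a homotopy from $f|_Z$ to itself with monodromy $t$, so $tf_*=f_*$.
\end{proof}

\section{Hypergeometric representations}\label{sec:hyper}
Let $I_0=\set{x_1,x_2,x_3,\infty}$ and $\Pi=\pi_1(\M_{I_0})$. From now on $(a,b,c)$ denotes a permutation of $(1,2,3)$. Let $\gamma_c\in\Pi$ be the standard twist around $\set{x_a,x_b}$. The group $\Pi$ is free on $\gamma_1,\gamma_3$, and $\gamma_2$ is conjugate to $(\gamma_3\gamma_1)^{-1}$. The fibre of $\M_{I_0\cup\set{y}}\to\M_{I_0}$ is $\Sigma=\C\setminus\set{x_1,x_2,x_3}$.

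A character of $\M_{I_0\cup\set{y}}$ is given by its values $u_c$ on $t_{yx_c}$ and $\kappa_c$ on $t_{x_ax_b}$, subject to $\prod_c u_c\kappa_c=1$. Assume that
\begin{equation}\label{eq:nondeg}
 u_1,\ u_2,\ u_3,\ u_1u_2u_3\ \neq\ 1 .
\end{equation}
Then the twisted homology of $\Sigma$ is concentrated in degree $1$, where it is a two-dimensional representation $V$ of $\Pi$. This is the classical hypergeometric, or reduced Gassner, representation; see \cite[Section 2]{DM} and \cite[Chapter 3]{Birman}. We recall its description.

By \eqref{eq:nondeg} homology agrees with locally finite homology $H^{\lf}_*$, that is, with homology relative to small neighbourhoods of the punctures. If $x_1<x_2<x_3$ are real, the intervals $\alpha=(x_1,x_2)$ and $\beta=(x_2,x_3)$, with suitable coefficients, form a basis of $V$, and
\begin{equation}\label{eq:gassner}
\begin{aligned}
 \kappa_3^{-1}\gamma_3&\colon\ \alpha\mapsto u_1u_2\,\alpha, &\qquad \beta&\mapsto\beta+(1-u_1)\alpha,\\
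 \kappa_1^{-1}\gamma_1&\colon\ \beta\mapsto u_2u_3\,\beta, &\qquad \alpha&\mapsto\alpha+u_2(1-u_3)\beta .
\end{aligned}
\end{equation}
The representation $V$ is absolutely irreducible. Indeed, the lines through $\alpha$ and $\beta$ are not invariant. Any other invariant line would be fixed pointwise by both operators in \eqref{eq:gassner}, and the determinant of this linear system is $(1-u_2)(1-u_1u_2u_3)\neq0$.

The eigenvalues of $\gamma_c$ are $\kappa_cu_au_b$ and $\kappa_c$. The curve defining $\gamma_c$ cuts $\Sigma$ into two pairs of pants: $\Sigma_c^+$, with punctures $x_a,x_b$, and $\Sigma^-_c$. The twisted groups $H_1(\Sigma^+_c)$ and $H_1(\Sigma_c^-)$ are lines which inject into $V$, and $\gamma_c$ acts on them by $\kappa_cu_au_b$ and $\kappa_c$ respectively.

\begin{defn}
Fix a prime $p$, and let $\kk$ be an algebraic closure of the field of rational functions $\Fp(\theta_1,\theta_2,\theta_3)$. For $0\neq w\in\Z^3$ let $\rho_w$ be the character with
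\[
 u_c=\theta_a^{w_a}\theta_b^{w_b}\theta_c^{-w_c},\qquad \kappa_c=\theta_c^{-w_c},
\]
and let $V(w)=H_1(\Sigma;\rho_w)$. We write $|w|=(|w_1|,|w_2|,|w_3|)$ and $\one=(1,1,1)$.
\end{defn}

Condition \eqref{eq:nondeg} holds, $\rho_w\rho_{w'}=\rho_{w+w'}$, and $\gamma_c$ acts on $H_1(\Sigma_c^\pm;\rho_w)$ by $\theta_c^{\pm w_c}$. An irreducible representation $\Pi\to\SL_2(\kk)$ is determined by the traces of $\gamma_1,\gamma_2,\gamma_3$. Therefore
\begin{equation}\label{eq:signs}
 V(w)\cong V(|w|),\qquad V(pw)\cong V(w)^{(p)},
\end{equation}
where the \emph{Frobenius twist} $V^{(p)}$ is obtained by raising all matrix entries to the $p$-th power.

To study tensor products we use a variant of the Goursat--Kolchin--Ribet criterion \cite[Section 1.8]{Katz}.

\begin{lem}\label{lem:goursat}
Let $K$ be an algebraically closed field; put $\bar p=\operatorname{char}K$ if this is positive, and $\bar p=1$ otherwise. Let $V_0,\dots,V_r$ be representations $\Pi\to\SL_2(K)$, and let $\lambda_{i,c}$ be a ratio of the two eigenvalues of $\gamma_c$ on $V_i$. Suppose that:
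\begin{itemize}
 \item $V_0$ is irreducible and no $\lambda_{0,c}$ is a root of unity;
 \item for no $i\geq1$ are there integers $f,g\geq0$ with $\lambda_{i,c}^{\bar p^f}\in\set{\lambda_{0,c}^{\bar p^g},\lambda_{0,c}^{-\bar p^g}}$ for all $c$.
\end{itemize}
Then the Zariski closure $G$ of the image of $\Pi$ in $\prod_i\SL(V_i)$ contains $\SL(V_0)\times1\times\dots\times1$.
\end{lem}
\begin{proof}
A proper, infinite, closed and irreducible subgroup of $\SL_2(K)$ normalises a maximal torus, and its elements outside the torus have finite order. As $\gamma_1$ and $\gamma_3$ have infinite order on $V_0$ and do not lie in a common torus, $G$ maps onto $\SL(V_0)$.

For $i\geq1$ let $N_i$ be the (reduced) kernel of $G\to\SL(V_i)$. Its image in $\SL(V_0)$ is normal, so it is either central or everything. Suppose it is central. Then $H=G/N_i$ maps onto $\PGL(V_0)$ and injectively to $\SL(V_i)$. So $H$ is a connected semisimple group of dimension $3$, and its maps to $\PGL(V_0)$ and $\PGL(V_i)$ are isogenies. An isogeny pulls a root back to a root multiplied by a power of $\bar p$ \cite[Section 9.6]{Springer}. Evaluating on the semisimple parts of the $\gamma_c$ contradicts the second hypothesis.

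Thus every $N_i$ maps onto the perfect group $\SL(V_0)$. So does the iterated commutator $[N_1,[N_2,\dots,N_r]]$, which lies in all the $N_i$.
\end{proof}

The following lemma is the source of the torsion.

\begin{lem}\label{lem:cartier}
Let $U=\kk^2$. For $r<3p-2$ there is no non-zero $\SL(U)$-invariant linear form on $U^{\otimes r}\otimes U^{(p)}$. For $r=3p-2$ there is such a form $\phi$, unique up to a scalar. For every basis $\xi_{+},\xi_{-}$ of $U$ and all signs $\sigma_i,\sigma=\pm1$,
\[
 \phi\big(\xi_{\sigma_1}\otimes\dots\otimes\xi_{\sigma_r}\otimes\xi_\sigma^{(p)}\big)\neq0
 \quad\Longleftrightarrow\quad \sigma_1+\dots+\sigma_r+p\sigma=0 .
\]
\end{lem}
\begin{proof}
Identify $U^{(p)}$ with the span of $\xi_+^p,\xi_-^p$ in $\kk[\xi_+,\xi_-]$. The Cartier operator $D=\partial_+^{p-1}\partial_-^{p-1}$ spans the top degree of $\kk[\partial_+,\partial_-]/(\partial_+^p,\partial_-^p)$, so it commutes with $\SL(U)$. It sends $\xi_\pm^{2p-1}\xi_\mp^{p-1}$ to $\xi_\pm^p$ and kills the other monomials of degree $3p-2$. To define $\phi$, multiply the first $3p-2$ factors, apply $D$, and pair with the last factor by the determinant. This form has the stated values.

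Conversely, take an invariant form with $r\leq 3p-2$. By invariance under the diagonal torus it vanishes unless $r=2d+p$ with $0\leq d\leq p-1$. By invariance under the Weyl group it is then determined by its values $f(T)$ on the tensors with $\sigma=-1$ and $\set{i\mid\sigma_i=-1}=T$, where $|T|=d$. The Lie algebra acts by zero on $U^{(p)}$, so invariance under its raising operator gives
\begin{equation}\label{eq:inclusion}
 \sum_{T\subset T',\ |T|=d}f(T)=0\qquad\text{whenever } |T'|=d+1 .
\end{equation}
It remains to see that, for $d\leq p-1$ and a ground set with at least $2d+1$ elements, a solution of \eqref{eq:inclusion} is constant, and is zero if $d<p-1$. This is a special case of \cite{Wilson}; here is a proof by induction on $d$. If $d\geq1$ and $i\neq j$, the function $T\mapsto f(T\cup\set i)-f(T\cup\set j)$ on $(d-1)$-subsets avoiding $i,j$ again satisfies \eqref{eq:inclusion}, so it is zero. Hence $f$ is constant, as it is trivially for $d=0$, and \eqref{eq:inclusion} reads $(d+1)f=0$.
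\end{proof}

\section{Two moving points}
Let $w',w''$ and $w'+w''$ be non-zero. Equip $\Sigma^2$ with the local system $\rho_{w'}\boxtimes\rho_{w''}$, and let $\Delta\subset\Sigma^2$ be the diagonal. The $\Pi$-module $\E(w',w'')=H_2(\Sigma^2,\Delta)$ sits in an exact sequence
\begin{equation}\label{eq:ext}
 0\to V(w')\otimes V(w'')\to\E(w',w'')\to V(w'+w'')\to0 .
\end{equation}
By the five lemma $\E(w',w'')\cong H_2^{\lf}(\Sigma^2,\Delta)=H_2^{\lf}(\Sigma^2\setminus\Delta)$. So Poincar\'e duality gives
\begin{equation}\label{eq:dual}
 H_2(\Sigma^2\setminus\Delta;\rho_{w'}\boxtimes\rho_{w''})^*\cong\E(-w',-w'').
\end{equation}
These are representations of Lawrence's type \cite{Lawrence}, and we compute in them by cutting arcs, as in \cite{Bigelow}. Call $w'$ and $w''$ \emph{aligned} if $w'_cw''_c>0$ for at least two indices $c$.

\begin{lem}\label{lem:nonsplit}
Let $w',w''$ be aligned. Let $N\subset\E(w',w'')$ be a submodule which maps onto $V(w'+w'')$, and put $N_0=N\cap(V(w')\otimes V(w''))$. Then $N_0\neq0$. If $p=2$ and $|w'|=|w''|=\one$, then $\dim N_0\geq2$.
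\end{lem}
\begin{proof}
By symmetry we may assume that $w'_cw''_c>0$ for $c=1,3$. We omit the scalars $\kappa_1,\kappa_3$ from the action, which does not change the submodules.

The diagonal cuts $\alpha\times\alpha$ into the triangles $T_1=\set{y'\leq y''}$ and $T_2=\set{y'\geq y''}$. As locally finite classes they satisfy $T_1+T_2=\alpha\otimes\alpha$, and they map to opposite non-zero multiples of $\alpha\in V(w'+w'')$. Let $\E_\alpha$ be their span, and define $\E_\beta$ likewise. By \eqref{eq:ext},
\[
 \E(w',w'')=\E_\alpha\oplus\langle\alpha\otimes\beta,\ \beta\otimes\alpha\rangle\oplus\E_\beta .
\]
Put $\lambda'=\theta_3^{2w'_3}$ and $\lambda''=\theta_3^{2w''_3}$. The twist $\gamma_3$ is supported away from $\alpha$, so it acts on $\E_\alpha$ by a scalar, namely $\lambda'\lambda''$. Its remaining eigenvalues are $\lambda',\lambda'',1,1$, all different from $\lambda'\lambda''$. Hence $N$ contains an element $\xi=k_1T_1+k_2T_2$ with $k_1\neq k_2$. In the same way it contains an element $\eta\in\E_\beta$ which maps to $\beta$.

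The path $\gamma_1\alpha$ is homotopic to $\alpha$ followed by a path $\delta$ made of $\beta$, its reverse, and loops near the punctures. The triangle $\set{y'\leq y''}$ on this concatenation is the union of the triangle on $\alpha$, the rectangle $\alpha\times\delta$ and the triangle on $\delta$, and the last one lies in $\E_\beta$. The other triangle decomposes similarly. So modulo $\E_\beta$
\[
 \gamma_1T_1\equiv T_1+\nu''\,\alpha\otimes\beta,\qquad \gamma_1T_2\equiv T_2+\nu'\,\beta\otimes\alpha ,
\]
where $\nu',\nu''\neq0$ are the values of $u_2(1-u_3)$ for $w',w''$. Subtracting a multiple of $\eta$ from $\gamma_1\xi-\xi$, we get an element of $N_0$ which modulo $\E_\beta$ equals
\[
 k_1\nu''\,\alpha\otimes\beta+k_2\nu'\,\beta\otimes\alpha\ \neq\ 0 .
\]

Now let $p=2$ and $|w'|=|w''|=\one$, so that $w'_c=w''_c$ for $c=1,3$. An isomorphism $V(w')\to V(w'')$ preserves the eigenspaces of $\gamma_3$. After scaling it sends $\alpha$ to $\alpha$, and therefore $\nu'\beta$ to $\nu''\beta$. By Lemma \ref{lem:goursat} the image of $\Pi$ is Zariski dense in $\SL(V(w'))$, so the only invariant line in $V(w')\otimes V(w'')$ is spanned by $\nu''\alpha\otimes\beta-\nu'\beta\otimes\alpha$. If $N_0$ were this line we would have $k_1=-k_2=k_2$.
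\end{proof}

\section{A character in characteristic \texorpdfstring{$p$}{p}}\label{sec:character}
Put $v_1=(-1,1,1)$, $v_2=(1,-1,1)$ and $v_3=(1,1,-1)$. These vectors have sum $\one$, and they form a basis of the lattice of integer vectors whose three coordinates have the same parity.

\begin{defn}\label{defn:rho}
Let $J=C_1\sqcup C_2\sqcup C_3\sqcup\set{o,s}$, where each $C_c$ has $p-1$ elements. Put $m=|J|=3p-1$, $J'=J\setminus\set s$ and $I=I_0\sqcup J$. We assign weights
\[
 w(i)=v_c\ \text{ for } i\in C_c,\qquad w(o)=\one,\qquad w(s)=p\one ,
\]
and we set $w(B)=\sum_{i\in B}w(i)$ for $B\subset J$.

Let $X$ be the fibre product over $\M_{I_0}$ of the spaces $\M_{I_0\cup\set i}$, for $i\in J$. Let $\rho$ be the product of the pullbacks to $X$ of the local systems $\rho_{w(i)}$.
\end{defn}

The space $\M_I$ is the complement of the diagonals in $X$. So $H_1(X)$ is the quotient of $H_1(\M_I)$ by the classes $t_{ij}$ with $i,j\in J$, and $\rho$ restricts to a character of $\M_I$.

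For a partition $\pi$ of $J$ let $X_\pi\subset X$ be the locus where points in the same block coincide, and let $\M_\pi\subset X_\pi$ be the open subset where points in different blocks are distinct. The space $X_\pi$ is a bundle over $\M_{I_0}$ with fibre $\Sigma^{|\pi|}$. Since $w(B)\neq0$ for $B\neq\emptyset$,
\begin{equation}\label{eq:strata}
 H_j(X_\pi;\rho)=H_{j-|\pi|}\Big(\Pi;\bigotimes_{B\in\pi}V(w(B))\Big).
\end{equation}
In particular this group is zero for $j<|\pi|$. The partition $\pi^*=\set{J',\set s}$ is exceptional, because $w(J')=w(s)$.

\begin{lem}\label{lem:strata}
The space $H_m(X;\rho)$ is one-dimensional, and its dual is spanned by the form $\phi$ of Lemma \ref{lem:cartier}. If $\pi$ is neither discrete nor equal to $\pi^*$, then $H_{|\pi|}(X_\pi;\rho)=0$.
\end{lem}
\begin{proof}
For the discrete partition, the tensor product in \eqref{eq:strata} is $V(\one)^{\otimes(3p-2)}\otimes V(\one)^{(p)}$ by \eqref{eq:signs}. As $\Pi$ is Zariski dense in $\SL(V(\one))$, the first claim follows from Lemma \ref{lem:cartier}.

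Let $\pi$ be as in the second claim, and let $B_0$ be the block containing $s$. Write $w(B)=\sum_cn_c(B)v_c$. Then $n_c(B)$ equals $|B\cap C_c|$, plus $1$ if $o\in B$, plus $p$ if $s\in B$. In particular every coordinate $w_c(B_0)=n_a+n_b-n_c$ is positive. From $w_a+w_b=2n_c$ and $w_a-w_b=2(n_b-n_a)$ we get
\[
 h(B):=\max_cn_c(B)=\tfrac12\max_{a\neq b}\big(|w_a(B)|+|w_b(B)|\big).
\]
Call a block $B\neq B_0$ \emph{related} if $|w(B_0)|=p^j|w(B)|$ for some $j\in\Z$. In that case $h(B_0)=p^jh(B)$, and $h(B)\leq p\leq h(B_0)$ gives $j\geq0$.

Suppose $j=0$. Then $h(B_0)=h(B)=p$, so $B_0=\set s$ and $o\in B$. The coordinates of $w(B)$ are $\pm p$ and their pairwise sums $2n_c(B)$ are positive, so $w(B)=p\one$. This means $B=J'$ and $\pi=\pi^*$, which is excluded.

So $j\geq1$. The lattice spanned by the $v_c$ is stable under sign changes, hence $p$ divides every $n_c(B_0)$. If $o\in B_0$ this forces $B_0=J$, leaving no room for $B$. Thus $o\notin B_0$, and then $B_0=\set s$ and $|w(B)|=\one$.

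We now apply Lemma \ref{lem:goursat}, with $V_1,V_2,\dots$ the representations of the unrelated blocks $B\neq B_0$. If there is no related block, take $V_0=V(w(B_0))$: the tensor product has no coinvariants under $\SL(V_0)$. If there are $r\geq1$ related blocks, take $V_0=V(\one)$. As a representation of $\SL(V_0)$ the tensor product is a sum of copies of $V_0^{\otimes r}\otimes V_0^{(p)}$. Since $\pi$ is not discrete we have $r<3p-2$, and by Lemma \ref{lem:cartier} there are again no coinvariants.
\end{proof}

\begin{lem}\label{lem:diagonals}
Suppose that $\pi$ is discrete, or that its only block with more than one element is a pair containing $o$ or $s$. Then $H_j(X_\pi,\M_\pi;\rho)=0$ for $j\leq|\pi|+1$.
\end{lem}
\begin{proof}
Let $\Gamma$ be a simple graph whose vertices are the blocks of some partition $\pi'$ of $J$, and put $|\Gamma|=|\pi'|$. Let $X_\Gamma\subset X_{\pi'}$ be the open set where adjacent blocks occupy distinct points. For an edge $e$, the complement of $X_\Gamma$ in $X_{\Gamma-e}$ is the smooth divisor $X_{\Gamma/e}$, and there is a Thom isomorphism
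\begin{equation}\label{eq:thom}
 H_j(X_{\Gamma-e},X_\Gamma;\rho)\cong H_{j-2}(X_{\Gamma/e};\rho).
\end{equation}
Call $\Gamma$ \emph{null} if $H_j(X_\Gamma;\rho)=0$ for $j\leq|\Gamma|$. If $\Gamma/e$ is null, the groups \eqref{eq:thom} vanish for $j\leq|\Gamma|+1$, and so $\Gamma$ is null if and only if $\Gamma-e$ is.

By Lemma \ref{lem:strata} and induction on the number of edges, a graph on a non-discrete partition is null provided that no set of edges, possibly empty, contracts it to a graph on $\pi^*$. In particular:
\begin{itemize}
\item[(A)] a graph on a non-discrete partition is null if $\set s$ is not a block, or if some block $A\subsetneq J'$ is an isolated vertex.
\end{itemize}
For $o\in A\subsetneq J'$ with $|A|\geq2$, let $K_A$ be the complete graph whose vertices are $A$ and the remaining singletons. We prove by downward induction on $|A|$ that
\begin{itemize}
\item[(B)] $K_A$ is null.
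\end{itemize}

If $|A|=m-2$, the vertices are $A$, $\set i$ and $\set s$, with $i$ in some $C_c$. By (A) we may delete the two edges at $\set s$. The resulting space fibres over $\M_{I_0}$ with fibre $(\Sigma^2\setminus\Delta)\times\Sigma$. By the Thom isomorphism for $\Delta$ this fibre has no homology below degree $3$. By \eqref{eq:dual}, the dual of $H_3$ of the total space is
\[
 \Hom_\Pi\big(V(p\one),\ \E(-w(A),-v_c)\big).
\]
A non-zero homomorphism cannot land in the left-hand term of \eqref{eq:ext}, by Lemma \ref{lem:strata} for the partition $\set{A,\set i,\set s}$. So its image would be a complement to that term. This contradicts Lemma \ref{lem:nonsplit}, since $w(A)=p\one-v_c$ has positive coordinates and is therefore aligned with $v_c$.

If $|A|<m-2$, delete the edges at $A$ one at a time. Each of the corresponding contractions is a complete graph: either it is some $K_{A\cup\set i}$, or $\set s$ is not one of its blocks. So all these contractions are null. In the remaining graph $A$ is isolated, and (A) completes the proof of (B).

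Finally, pass from $\M_\pi$ to $X_\pi$ by deleting the edges of the complete graph on $\pi$ one at a time, beginning with those at the block of $o$. This block has at most $2\leq m-3$ elements, so every contraction that occurs is null by (A) or (B). The lemma follows from \eqref{eq:thom}.
\end{proof}

\section{The homology localised at \texorpdfstring{$\rho$}{rho}}\label{sec:local}
We keep the notation of Definition \ref{defn:rho}, and put $M=H_m(\M_I;\Lambda_\rho)$. By \eqref{eq:shapiro} this is a localisation of $H_{3p-1}([P_{3p+2},P_{3p+2}])$.

\begin{thm}\label{thm:local}
We have $H_j(\M_I;\rho)=0$ for $j<m$. The module $M$ is non-zero and is annihilated by a power of $p$. For all distinct $i,j\in J$ the element $t_{ij}$ acts as the identity on $M$.
\end{thm}

By Lemmas \ref{lem:strata} and \ref{lem:diagonals},
\begin{equation}\label{eq:lowest}
 H_j(\M_I;\rho)=0\ \text{ for } j<m,\qquad H_m(\M_I;\rho)\cong H_m(X;\rho)\cong\kk ,
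\end{equation}
so $M\neq0$ by Lemma \ref{lem:basechange}. For the other statements we need elements that act as the identity on $M$. Call $Y\subset J$ \emph{$c$-balanced} if $w_c(Y)=w_c(J\setminus Y)$.

\begin{lem}\label{lem:balanced}
If $Y$ is $c$-balanced, then $t_{\set{x_a,x_b}\cup Y}$ acts as the identity on $M$.
\end{lem}
\begin{proof}
Let $Z$ be the space of configurations of distinct points indexed by $J$, with those of $Y$ in $\Sigma_c^+$ and the others in $\Sigma_c^-$. It is the complement of the diagonals in $\bar Z=(\Sigma_c^+)^Y\times(\Sigma_c^-)^{J\setminus Y}$. Rotating the disc $\Sigma_c^+\cup\set{x_a,x_b}$ gives a map $S^1\times Z\to\M_I$ whose circle has class $t_{\set{x_a,x_b}\cup Y}$.

For each non-empty $B\subset J$ the homology $H_*(\Sigma_c^\pm;\rho_{w(B)})$ is concentrated in degree $1$. Consider the analogues in $\bar Z$ of the spaces $X_\Gamma$. By the analogue of \eqref{eq:thom} and induction on the number of edges, they have no homology below degree $|\Gamma|$. It follows that $H_j(Z;\rho)=0$ for $j<m$, and that $H_m(Z;\rho)\to H_m(\bar Z;\rho)$ is onto.

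The image of $H_m(\bar Z;\rho)$ in $\bigotimes_iV(w(i))$ is spanned by a tensor product of eigenvectors of $\gamma_c$, with eigenvalues $\theta_c^{w_c(i)}$ for $i\in Y$ and $\theta_c^{-w_c(i)}$ for $i\notin Y$. The exponents add up to zero, so $\phi$ does not vanish on this tensor, by Lemma \ref{lem:cartier}. By \eqref{eq:lowest} the map $H_m(Z;\rho)\to H_m(\M_I;\rho)$ is onto, and Lemma \ref{lem:circle} applies.
\end{proof}

For odd $p$ these elements will suffice. For $p=2$ we need some more.

\begin{lem}\label{lem:two}
Let $p=2$, and let $\set{i,j}\subset J$ be a pair containing $o$ or $s$. Then $t_{ij}$ acts as the identity on $M$.
\end{lem}
\begin{proof}
Let $\pi$ be the partition into $\set{i,j}$ and singletons. By Lemmas \ref{lem:strata} and \ref{lem:diagonals}, the homology $H_*(\M_\pi;\rho)$ vanishes below degree $m$, and $H_m(\M_\pi;\rho)\to H_m(X_\pi;\rho)$ is onto. Pushing $j$ slightly off $i$ in all directions gives a map $S^1\times\M_\pi\to\M_I$ whose circle has class $t_{ij}$. By \eqref{eq:lowest} and Lemma \ref{lem:circle}, it is enough to show that $H_m(X_\pi;\rho)\to H_m(X;\rho)$ is non-zero.

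Suppose it is zero. Put $w'=w(i)$ and $w''=w(j)$; these weights are aligned. Let $W$ be the tensor product of the representations of the three other points of $J$. Then $H_m(X;\rho)$ injects into
\[
 H_m(X,X_\pi;\rho)=H_0(\Pi;\E(w',w'')\otimes W).
\]
So the map $\bar\phi\colon V(w')\otimes V(w'')\to W^*$ adjoint to $\phi$ extends to a map of $\Pi$-modules $\E(w',w'')\to W^*$. Let $N$ be the kernel of this extension.

By Zariski density, every subquotient of $W^*$ is a rational representation of $\SL(V(\one))$. An irreducible two-dimensional one is an iterated Frobenius twist $V(2^d\one)$, $d\geq0$. But $w'+w''$ is a permutation of $(3,3,3)$, $(1,3,3)$ or $(0,2,2)$. So the irreducible module $V(w'+w'')$ is not a subquotient of $W^*$, and $N$ maps onto it.

By Lemma \ref{lem:cartier}, $\bar\phi$ is non-zero on each of the four basis tensors. If $s\in\set{i,j}$, these have the distinct weights $\pm1,\pm3$ under the diagonal torus, so $\ker\bar\phi=0$. Otherwise they have the weights $2,0,0,-2$, so $\dim\ker\bar\phi\leq1$. As $N_0=\ker\bar\phi$, both cases contradict Lemma \ref{lem:nonsplit}.
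\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We work in the group of units of the local ring $\Lambda_\rho/\Ann M$, written additively. For $i,j\in J$ let $q_{ij}$, $\ell_{i,c}$ and $k_c$ be the classes of $t_{ij}$, $t_{ix_a}t_{ix_b}$ and $t_{x_ax_b}$. Lemma \ref{lem:balanced} says that
\begin{equation}\label{eq:rel}
 k_c+\sum_{i\in Y}\ell_{i,c}+\sum_{\set{i,j}\subset Y}q_{ij}=0\qquad\text{if $Y$ is $c$-balanced.}
\end{equation}
For a given $c$ put $\sigma_i=w_c(i)=\pm1$ for $i\in J'$. Let $T\subset J'$ be the symmetric difference of $Y\cap J'$ and $C_c$. Then $Y$ is $c$-balanced exactly when
\[
 s\in Y\text{ and }|T|=p-1,\qquad\text{or}\qquad s\notin Y\text{ and }|T|=2p-1 .
\]
The indicator functions satisfy $1_Y(i)=\sigma_i1_T(i)+(1-\sigma_i)/2$. So \eqref{eq:rel} takes the form
\begin{equation}\label{eq:relT}
 d+\sum_{i\in T}d_i+\sum_{\set{i,j}\subset T}\sigma_i\sigma_jq_{ij}
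 +1_Y(s)\Big(d_s+\sum_{i\in T}\sigma_iq_{is}\Big)=0,
\end{equation}
where $d,d_i,d_s$ depend on $c$ but not on $Y$. We first show that all $q_{ij}$ vanish.

\emph{The case of odd $p$.} The $q_{ij}$ lie in the group of units congruent to $1$ modulo the maximal ideal, which has no $2$-torsion. Take distinct $i,i',j,j'\in J'$ and a set $T_0$ of $p-3$ other elements of $J'$. Add \eqref{eq:relT} for $T=T_0\cup\set{i,i'}$ and for $T=T_0\cup\set{j,j'}$. We find that
\begin{equation}\label{eq:pairing}
 \sigma_i\sigma_{i'}q_{ii'}+\sigma_j\sigma_{j'}q_{jj'}\quad\text{is symmetric in } i,i',j,j'.
\end{equation}
For $i,i'\in C_1$, $j\in C_2$ and $j'\in C_3$, the three choices $c=1,2,3$ give
\begin{align*}
 q_{ii'}+q_{jj'}&=-q_{ij}-q_{i'j'},\\
 q_{ii'}-q_{jj'}&=-q_{ij}+q_{i'j'},\\
 q_{ii'}-q_{jj'}&=q_{ij}-q_{i'j'} .
\end{align*}
The last two equations give $q_{ii'}=q_{jj'}$ and $q_{ij}=q_{i'j'}$. The same holds with the three classes permuted, so all pairs in $C=C_1\cup C_2\cup C_3$ have a common value $q$. The first equation gives $4q=0$, hence $q=0$.

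Now \eqref{eq:pairing} shows that, for each $c$, the element $\sigma_iq_{io}$ does not depend on $i\in C$. For $i,j$ in different classes this gives both $q_{io}=q_{jo}$ and $q_{io}=-q_{jo}$, so $q_{io}=0$. Next exchange one element of $T$ in \eqref{eq:relT}, first with $s\notin Y$ and then with $s\in Y$. We see that $d_i$ and $d_i+\sigma_iq_{is}$ do not depend on $i\in J'$. So neither does $\sigma_iq_{is}$, and as before $q_{is}=0$ for all $i\in J'$.

\emph{The case $p=2$.} Write $C_c=\set{i_c}$. By Lemma \ref{lem:two} only the three elements $q_{i_ai_b}$ can be non-zero. Taking $T=\set j$ in \eqref{eq:relT} shows that $d_j$ does not depend on $j\in J'$. Taking $T=J'\setminus\set j$ then shows that $\sum_{i\in J'\setminus\set j}\sigma_i\sigma_jq_{ij}$ does not depend on $j$. This sum is zero for $j=o$, hence for all $j$. The choices $j=i_a$ show that the three elements $q_{i_ai_b}$ have a common value $q$, and $j=i_c$ gives $2q=0$.

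The sets $\set s$ and $J'$ are $c$-balanced for every $c$. The sum of the six corresponding relations \eqref{eq:rel}, and twice the relation $t_{I\setminus\set\infty}=1$, read
\[
 2\sum_ck_c+\sum_{i,c}\ell_{i,c}+9q=0,\qquad 2\sum_ck_c+\sum_{i,c}\ell_{i,c}+6q=0 .
\]
Hence $3q=0$, and $q=0$.

\emph{Conclusion.} We have shown that $t_{ij}$ acts as the identity for all $i,j\in J$. Consequently $d_i=\sigma_i\ell_{i,c}$ for $i\in J'$, and $d_s=\ell_{s,c}$. By \eqref{eq:relT} all $d_i$ with $i\in J'$ equal $d_o$, and $d_s+(p-1)d_o=(2p-1)d_o$. In other words,
\begin{equation}\label{eq:ratios}
 \ell_{i,c}=w_c(i)\,\ell_{o,c}\qquad\text{for all } i\in J\text{ and all }c.
\end{equation}

Suppose that no power of $p$ annihilates $M$. Then some prime of $\Lambda_\rho$ contains $\Ann M$ but not $p$. An algebraic closure $K$ of its residue field has characteristic $0$, and $M\otimes K\neq0$. Let $\tilde\rho\colon R_I\to K$ be the resulting character. The local system $\Lambda_\rho/(t_{ij}-1\mid i,j\in J)$ extends to $X$, so Lemmas \ref{lem:basechange} and \ref{lem:diagonals} give
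\[
 M\otimes K=H_m(\M_I;\tilde\rho)=H_m(X;\tilde\rho).
\]
Since $\ker\tilde\rho\subset\ker\rho$, condition \eqref{eq:nondeg} holds for $\tilde\rho$ at each point of $J$, and $\lambda_c=\tilde\rho(t_{ox_a}t_{ox_b})$ is not a root of unity. Therefore
\[
 H_m(X;\tilde\rho)=H_0\Big(\Pi;\chi\otimes\bigotimes_{i\in J}\tilde V_i\Big),
\]
where $\chi$ is one-dimensional and the $\tilde V_i$ are irreducible representations as in Section \ref{sec:hyper}, rescaled to have determinant $1$. By \eqref{eq:ratios}, the eigenvalue ratio of $\gamma_c$ is $\lambda_c^{\pm p}$ on $\tilde V_s$ and $\lambda_c^{\pm1}$ on every other $\tilde V_i$. By Lemma \ref{lem:goursat}, now with $\bar p=1$, the Zariski closure of $\Pi$ contains the factor $\SL(\tilde V_s)$. So does the closure of $[\Pi,\Pi]$, a group which acts trivially on $\chi$. Hence the coinvariants vanish, a contradiction.
\end{proof}

\section{Homology in higher degrees}\label{sec:higher}
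\begin{thm}\label{thm:main}
Let $p$ be a prime and let $3p-1\leq l\leq n-3$. Then $H_l(\cPn)$ contains an $\Fp$-vector space of infinite dimension.
\end{thm}

We deduce this from Theorem \ref{thm:local} by adding points. In this section $I$ is any finite set with $|I|\geq5$.

\begin{defn}
A character $\rho$ of $\M_I$ is \emph{$l$-good} if:
\begin{itemize}
 \item the image of $\rho$ is infinite, and $H_j(\M_I;\rho)=0$ for $j<l$;
 \item $M=H_l(\M_I;\Lambda_\rho)$ is non-zero and is annihilated by a power of $p$;
 \item there are distinct $i_0,i_1,i_2\in I$ such that $t_{i_0i_1}$ and $t_{i_0i_2}$ act as the identity on $M$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:stabilise}
Let $I'=I\sqcup\set z$. If $\M_I$ has an $l$-good character, then $\M_{I'}$ has an $(l+1)$-good character.
\end{lem}
\begin{proof}
Let $\rho\colon R_I\to K$ be $l$-good. As $M\neq0$ we have $\rho(t_{i_0i_1})=\rho(t_{i_0i_2})=1$. Place $i_0,i_1,i_2$ at $0,1,\infty$ and let $S=\C\setminus\set{0,1}$. The position of a point $j\in I\setminus\set{i_0,i_1,i_2}$ is a map $r_j\colon\M_I\to S$. The graphs $D_j$ of these maps are disjoint, and $\M_{I'}$ is their complement in $\cN=\M_I\times S$.

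The images of $t_{i_0i_1}$ and $t_{i_0i_2}$ under $r_j$ are the classes of loops around $\infty$ and $1$. Represent them by free generators $g_1,g_2$ of $\pi_1(S)$. Define $\chi\colon\pi_1(S)\to K[[\eps]]^*$ by $\chi(g_1)=\chi(g_2)=1+\eps$, and let $\rho'=\rho\boxtimes\chi$, with values in $K'=K((\eps))$. We show that $\rho'$ is $(l+1)$-good on $\M_{I'}$. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
 H_d(\cN;\rho')\cong H_{d-1}(\M_I;\rho)\otimes_KK'\qquad\text{for all }d.
\end{equation}

We claim that $H_d(\cN,D_j;\rho')=0$ for $d\leq l+1$. The groups $H_1(S,x;\chi)$, for varying $x\in S$, form a local system $E$ of free $K[[\eps]]$-modules on $S$. Projection to $\M_I$ gives
\[
 H_d(\cN,D_j;\rho')=H_{d-1}(\M_I;L)[\eps^{-1}],\qquad L=\rho\otimes r_j^*E .
\]
At the base point $E$ has the basis $[g_1],[g_2]$, and $g\cdot[h]=[h]+(\chi(h)-1)[g]$. Hence $\pi_1(S)$ acts trivially on $E/\eps E$, it acts through its abelianisation on $E/\eps^2E$, and
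\begin{equation}\label{eq:epsE}
 (g_1-1)E+(g_2-1)E=\eps E .
\end{equation}
In particular $L/\eps L\cong\rho\oplus\rho$, and $L/\eps^2L$ is a $\Lambda_\rho$-module. Apply Lemma \ref{lem:basechange}, first over $K[[\eps]]$ and then over $\Lambda_\rho$. It shows that $H_d(\M_I;L)=0$ for $d<l$, and that $H=H_l(\M_I;L)$ satisfies
\[
 H/\eps^2H=H_l(\M_I;L/\eps^2L)=M\otimes_{\Lambda_\rho}L/\eps^2L .
\]
The elements $t_{i_0i_1}-1$ and $t_{i_0i_2}-1$ annihilate $M$, so by \eqref{eq:epsE} this module is annihilated by $\eps$. Thus $\eps H=\eps^2H$, and $\eps H=0$ by Nakayama's lemma. This proves the claim.

By the claim and \eqref{eq:kunneth}, $H_d(D_j;\rho')=0$ for $d\leq l$, and $H_{l+1}(D_j;\rho')$ maps onto $H_{l+1}(\cN;\rho')$. The Thom isomorphism now gives
\begin{equation}\label{eq:relN}
 H_d(\cN,\M_{I'};\rho')=0\qquad\text{for } d\leq l+2 .
\end{equation}
So $H_d(\M_{I'};\rho')$ is zero for $d\leq l$ and non-zero for $d=l+1$. In particular $M'=H_{l+1}(\M_{I'};\Lambda_{\rho'})\neq0$. Pushing $z$ slightly off $j$ gives a map $S^1\times D_j\to\M_{I'}$ which satisfies the hypotheses of Lemma \ref{lem:circle}. Hence $t_{zj}$ acts as the identity on $M'$ for every $j\in I\setminus\set{i_0,i_1,i_2}$. There are at least two such $j$, which gives the third condition.

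Let $\bar\Lambda$ be the quotient of $\Lambda_{\rho'}$ by these elements $t_{zj}-1$. It defines a local system on $\cN$. As $g_1-1$ is a unit in $\bar\Lambda$, the homology $H_*(S;\bar\Lambda)$ is free of rank one and concentrated in degree $1$. By Lemma \ref{lem:basechange} and \eqref{eq:relN},
\[
 M'=H_{l+1}(\M_{I'};\bar\Lambda)=H_{l+1}(\cN;\bar\Lambda)\cong H_l(\M_I;\bar\Lambda)=M\otimes_{\Lambda_\rho}\bar\Lambda .
\]
So $M'$ is annihilated by a power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:local} provides a $(3p-1)$-good character for $|I|=3p+3$. By Lemma \ref{lem:stabilise}, for every $l\geq3p-1$ there is an $l$-good character $\rho$ with $|I|=l+4$. Put $\fp=\ker\rho$. By \eqref{eq:shapiro}, $H=H_l([P_{l+3},P_{l+3}])$ is a finitely generated $R_I$-module whose localisation at $\fp$ is non-zero and annihilated by a power of $p$. So $H$ has an associated prime $\fq$ with $p\in\fq\subset\fp$. The submodule $R_I/\fq\subset H$ is an $\Fp$-vector space, and it is infinite because it maps onto $R_I/\fp$.

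For $n>l+3$ we argue as in \cite[Section 7]{Bianchi}. Forgetting strands is a retraction $P_n\to P_{l+3}$, and it restricts to a retraction of commutator subgroups. Hence $H$ is a direct summand of $H_l(\cPn)$.
\end{proof}

\section{Future directions}
We do not claim that the bound $l\geq3p-1$ is optimal. It comes from Lemma \ref{lem:cartier}, and other characters could give torsion earlier. In particular we have not determined the least $n$ for which $H_*(\cPn)$ has torsion; Theorem \ref{thm:main} shows that it is at most $8$.

We also do not know whether $H_*(\cPn)$ can contain elements of order $p^2$. It would be interesting to decide whether every finite abelian group embeds in $H_*(\cPn)$ for some $n$.

Finally, the characters used here have infinite order, so our argument does not address torsion in the homology of the Milnor fibre of the braid arrangement, which is a finite cover of $\M_I$.

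\end{document}
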